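\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\it #2}\par\medskip}

\begin{document}

\title{Contracting to a graph with no dominating vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A vertex of a graph is dominating if it is adjacent to all the other
  vertices. For a fixed graph $H$, the $H$-\textsc{Contractibility}
  problem asks whether an input graph can be turned into $H$ by
  contracting edges. Brouwer and Veldman began the classification of
  its complexity in 1987, and every connected graph $H$ for which a
  polynomial time algorithm has been found since has a dominating
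  vertex. We prove that this is unavoidable unless
  $\mathrm{P}=\mathrm{NP}$: the problem is NP-complete for every
  connected graph $H$ with no dominating vertex, even on input graphs
  with no long induced path. This completes the classification when
  $H$ is regular, and when $H$ has maximum degree at most~4.
\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops or parallel edges. To
\emph{contract} an edge $uv$ is to replace $u$ and $v$ by one new
vertex, adjacent to every other vertex that was adjacent to $u$ or
to~$v$. A graph $G$ \emph{contracts to} a graph $H$ if some sequence
of edge contractions turns $G$ into a graph isomorphic to~$H$. A
vertex is \emph{dominating} if it is adjacent to all the other
vertices. We study the following problem, in which the graph $H$,
called the \emph{pattern}, is fixed.

\vspace{2ex}

\noindent
$H$-\textsc{Contractibility}\\
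{\bf Instance:} A graph $G$.\\
{\bf Question:} Does $G$ contract to $H$?

\vspace{2ex}

If vertices and edges may also be deleted, then the question becomes
minor testing, which Robertson and Seymour~\cite{RS} solved in
polynomial time for every fixed~$H$. A connected graph contracts to a
complete graph exactly when it has that graph as a minor, so their
algorithm handles complete patterns. For every fixed pattern,
$H$-\textsc{Contractibility} can also be solved in polynomial time on
planar graphs~\cite{KPT} and on chordal graphs~\cite{chordal}.

On general graphs the complexity depends on~$H$. Brouwer and
Veldman~\cite{BV} proved that the problem is NP-complete already for
the path and the cycle on four vertices. Among other things, they
settled all connected triangle-free patterns: stars are polynomial,
and the others are NP-complete. Levin, Paulusma and
Woeginger~\cite{LPW1,LPW2} settled all patterns with at most five
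vertices. They pointed out that the connected patterns known to be
polynomial all had a dominating vertex, and that those known to be
NP-complete had none. Van~'t~Hof, Kami\'nski, Paulusma, Szeider and
Thilikos~\cite{HKPST} then showed that a dominating vertex is not
sufficient for tractability, by giving NP-complete patterns that have
one. To our knowledge, the question of whether a dominating vertex is
\emph{necessary} has remained open.

Here we answer this question. We prove that
$H$-\textsc{Contractibility} is NP-complete for every connected graph
$H$ with no dominating vertex (Theorem~\ref{th:main}). We do not
classify the patterns that have a dominating vertex, and these are now
the only ones left to consider.

Our reduction builds on the one that Brouwer and Veldman~\cite{BV}
gave for the path on four vertices. They encode a hypergraph by a
clique for its vertices and by two completely joined copies of its
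edge set. For an arbitrary pattern, the difficulty is that such a
gadget may be contracted in unintended ways, with some of its vertices
taking over the roles of vertices of~$H$. We deal with this by two
devices. The gadget is attached to an edge of $H$ that is extremal for
two counts, and each edge of the hypergraph is represented many times,
once for every small set of additional neighbors. A coloring of the
hypergraph can then be read from every contraction to $H$, intended or
not.

\subsection*{Outline of the paper}

In Section~\ref{sec:edge} we choose the edge of $H$ that carries the
gadget. In Section~\ref{sec:reduction} we describe the reduction, show
that it is correct, and deduce the main theorem. In
Section~\ref{sec:consequences} we extend the theorem to disconnected
patterns, derive complete classifications for regular patterns and for
patterns of maximum degree at most~4, and discuss what remains open.

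\subsection*{Terminology and notation}

Let $G$ be a graph. A \emph{non-neighbor} of a vertex $v$ is a vertex
that is distinct from $v$ and not adjacent to it. For
$S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$,
and we call $S$ \emph{connected} if $G[S]$ is connected. The set $S$
is a \emph{clique} if $G[S]$ is complete, and a \emph{stable set} if
$G[S]$ has no edges. A set $S$ is \emph{complete} to a set $T$
disjoint from it if all possible edges between $S$ and $T$ are
present. The same word is used for a single vertex in place of~$S$.

Let $\mathcal W$ be a partition of $V(G)$ into nonempty connected
sets, which we call \emph{bags}. Two distinct bags are \emph{adjacent}
if some edge of $G$ has an end in each of them. This defines a graph
$G/\mathcal W$ whose vertices are the bags. The graph $G$ contracts to
$H$ if and only if $G/\mathcal W$ is isomorphic to $H$ for some such
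partition~$\mathcal W$. We denote by $[v]$ the bag that contains a
vertex~$v$. A bag $W$ \emph{sees} $v$ if $W$ is equal or adjacent
to~$[v]$. This holds in particular when $W$ contains $v$ or a neighbor
of~$v$. A bag sees a set if it sees every vertex of that set.

\section{Extremal edges}
\label{sec:edge}

Let $xy$ be an edge of a graph $Q$. The \emph{split} of $xy$ is the
quadruple $(C,P_x,P_y,F)$ of possibly empty sets that partition
$V(Q)\sm\{x,y\}$ as follows:
\begin{itemize}
\item $C$ consists of the vertices adjacent to both $x$ and $y$;
\item $P_x$ consists of the vertices adjacent to $x$ and not to $y$;
\item $P_y$ consists of the vertices adjacent to $y$ and not to $x$;
\item $F$ consists of the vertices adjacent to neither $x$ nor $y$.
\end{itemize}

A \emph{gap} of $xy$ is a pair $(u,v)\in P_x\times P_y$ such that $u$
and $v$ are not adjacent. Thus the gaps correspond to the induced
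paths on four vertices whose middle edge is~$xy$. We set
$f_Q(xy)=|F|$, and we denote by $g_Q(xy)$ the number of gaps of~$xy$.
Neither number depends on the order of $x$ and~$y$.

An edge of $Q$ is \emph{extremal} if it minimizes $f_Q$ and, subject
to this, minimizes~$g_Q$. The next lemma is the only place where the
absence of a dominating vertex is needed.

\begin{lemma}\label{l:nonneighbors}
  Let $H$ be a connected graph with no dominating vertex, and let $xy$
  be an extremal edge of~$H$. Then every vertex of $H$ has more than
  $f_H(xy)$ non-neighbors.
\end{lemma}

\begin{proof}
  Let $w\in V(H)$. Since $H$ is connected and $w$ is not dominating,
  some vertex $w''$ is at distance~2 from~$w$. Let $w'$ be a common
  neighbor of $w$ and~$w''$. The vertices counted by $f_H(ww')$ are
  non-neighbors of $w$, and $w''$ is a non-neighbor of $w$ that is not
  among them. So $w$ has at least $f_H(ww')+1\geq f_H(xy)+1$
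  non-neighbors.
\end{proof}

\section{The reduction}
\label{sec:reduction}

A \emph{hypergraph} is a pair $(Z,\mathcal E)$, where $Z$ is a finite
set and $\mathcal E$ is a family of subsets of~$Z$. It is
\emph{2-colorable} if $Z$ is the union of two disjoint sets $Z_1$ and
$Z_2$ such that every member of $\mathcal E$ meets both $Z_1$
and~$Z_2$. We use the following result of Lov\'asz.

\begin{theorem}[\cite{Lovasz}]\label{th:lovasz}
  Deciding whether a given hypergraph is 2-colorable is
  $\mathrm{NP}$-complete.
\end{theorem}

In this section, $H$ is a fixed connected graph with no dominating
vertex, and $h=|V(H)|$. Such a graph has an edge. We fix an extremal
edge $xy$ of $H$, and we denote its split by $(C,P_x,P_y,F)$.

\subsection{The construction}

Let $(Z,\mathcal E)$ be a hypergraph, where $Z$ is disjoint
from~$V(H)$. A \emph{type} is a pair $(E,S)$ such that
$E\in\mathcal E$, $S\subseteq C\cup Z$ and $|S|\leq h$. We build a
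graph $G$ from $H$ as follows.
\begin{itemize}
\item[(i)] Add $Z$ as a clique, and make it complete to $\{x,y\}$.
\item[(ii)] Add two disjoint stable sets $A$ and $B$ of new vertices.
  Each of them consists of $h+1$ vertices of every type. The set of
  neighbors in $C\cup Z$ of a vertex of type $(E,S)$ is $E\cup S$.
\item[(iii)] Make $A$ complete to $P_x\cup B\cup\{y\}$, and make $B$
  complete to $P_y\cup A\cup\{x\}$.
\end{itemize}
No other edges are added, so $H$ is an induced subgraph of $G$, and
$G$ is connected. There are at most $|\mathcal E|\,(|Z|+h+1)^h$ types.
Since $h$ is fixed, $G$ can be built in polynomial time.

The construction is symmetric under exchanging $x,P_x,A$ with
$y,P_y,B$. We record for later use that
\begin{equation}\label{eq:outside}
  V(G)\sm F=\{x,y\}\cup C\cup Z\cup P_x\cup P_y\cup A\cup B. \tag{$*$}
\end{equation}
Also, the set of non-neighbors of $y$ in $G$ is $F\cup P_x\cup B$, and
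the set of non-neighbors of $x$ in $G$ is $F\cup P_y\cup A$. In
particular, every vertex of $V(G)\sm F$ has a neighbor in $\{x,y\}$.

\begin{lemma}\label{l:paths}
  Every induced path of $G$ has at most $9h+8$ vertices.
\end{lemma}

\begin{proof}
  Consider first an induced path of $G[Z\cup A\cup B]$. It has at most
  two vertices in the clique $Z$, and if it has two then they are
  consecutive. Removing them leaves at most two induced paths of the
  complete bipartite graph $G[A\cup B]$, each with at most three
  vertices. So the path has at most eight vertices.

  An arbitrary induced path of $G$ has at most $h$ vertices in $V(H)$,
  and removing them leaves at most $h+1$ induced paths of
  $G[Z\cup A\cup B]$. Hence it has at most $h+8(h+1)$ vertices.
\end{proof}

\subsection{From colorings to contractions}

\begin{lemma}\label{l:complete}
  If $(Z,\mathcal E)$ is 2-colorable, then $G$ contracts to $H$.
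\end{lemma}

\begin{proof}
  Let $Z_1$ and $Z_2$ be as in the definition of a 2-colorable
  hypergraph. Set
  \[
    W_x=\{x\}\cup Z_1\cup A,\qquad W_y=\{y\}\cup Z_2\cup B,
  \]
  and $W_v=\{v\}$ for every $v\in V(H)\sm\{x,y\}$. These sets
  partition~$V(G)$. The vertex $x$ is complete to $Z_1$, and a vertex
  of $A$ of type $(E,S)$ has a neighbor in $E\cap Z_1$. So $W_x$ is
  connected, and similarly so is~$W_y$.

  The bags $W_x$ and $W_y$ are adjacent. The vertices of
  $V(H)\sm\{x,y\}$ that have a neighbor in $W_x$ are exactly those of
  $C\cup P_x$, and those that have a neighbor in $W_y$ are exactly
  those of $C\cup P_y$. Hence, for distinct $u,v\in V(H)$, the bags
  $W_u$ and $W_v$ are adjacent if and only if $uv$ is an edge of~$H$.
\end{proof}

\subsection{From contractions to colorings}

In the proof of the converse, nothing is assumed about the isomorphism
between $G/\mathcal W$ and~$H$. A bag may contain several vertices of
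$H$, or none.

\begin{lemma}\label{l:sound}
  If $G$ contracts to $H$, then $(Z,\mathcal E)$ is 2-colorable.
\end{lemma}

\begin{proof}
  Let $\mathcal W$ be a partition of $V(G)$ into nonempty connected
  sets such that $Q=G/\mathcal W$ is isomorphic to~$H$. In particular,
  there are $h$ bags.

  \claim{1}{No bag sees $V(G)\sm F$.}

  Suppose that a bag $W$ does. Then every non-neighbor of $W$ in $Q$
  is a subset of~$F$. Bags are nonempty and pairwise disjoint, so $W$
  has at most $|F|=f_H(xy)$ non-neighbors in~$Q$. Since $Q$ is
  isomorphic to $H$, this contradicts Lemma~\ref{l:nonneighbors}. This
  proves~(1).

  \claim{2}{If $(u,v)$ is a gap of $xy$ in $H$, then $[u]$ does not
    see $y$, and $[v]$ does not see $x$.}

  Every vertex of $V(G)\sm F$ has a neighbor in $\{x,y\}$. So by~(1)
  the bags $[x]$ and $[y]$ are distinct, and they form an edge $e$
  of~$Q$. Let $(C',P'_x,P'_y,F')$ be the split of $e$ in $Q$, where
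  $P'_x$ is the set that corresponds to~$[x]$.

  Every bag in $F'$ is a subset of $F$, and so $|F'|\leq|F|$. Since
  $Q$ is isomorphic to $H$ and $xy$ is extremal, we also have
  $|F'|\geq|F|$. Hence $f_Q(e)=f_H(xy)$, and the bags in $F'$
  cover~$F$. Using again that $xy$ is extremal, we obtain
  $g_Q(e)\geq g_H(xy)$.

  Let $(U,U')$ be a gap of~$e$. The bag $U$ belongs to $P'_x$, so all
  its vertices are non-neighbors of~$y$. It is disjoint from $F$,
  because the bags in $F'$ cover~$F$. Hence $U\subseteq P_x\cup B$,
  and similarly $U'\subseteq P_y\cup A$. Now $B$ is complete to
  $P_y\cup A$, while $U$ and $U'$ are not adjacent, so
  $U\cap B=\emptyset$. In the same way $U'\cap A=\emptyset$. Thus
  $U\subseteq P_x$ and $U'\subseteq P_y$, and any vertex of $U$ forms
  a gap of $xy$ with any vertex of~$U'$.

  We have shown that every gap of $e$ belongs to the set
  \[
    \Gamma=\{([u],[v]) : (u,v)\text{ is a gap of $xy$ in $H$}\}.
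  \]
  Since $|\Gamma|\leq g_H(xy)\leq g_Q(e)$, every member of $\Gamma$ is
  a gap of~$e$. So $[u]\in P'_x$ and $[v]\in P'_y$ for every gap
  $(u,v)$ of~$xy$. This proves~(2).

  \medskip

  Call a bag \emph{left} if it meets $A$ and sees $C\cup Z$, and
  \emph{right} if it meets $B$ and sees $C\cup Z$. Set
  \[
    M=P_x\cup B\cup\{y\}.
  \]
  Since $A$ is complete to $M$, every left bag sees $C\cup Z\cup M$.

  \claim{3}{Every left bag is disjoint from $M$. In particular, no bag
    is both left and right.}

  Suppose that a left bag $W$ contains a vertex $w\in M$. Every vertex
  of $M$ is complete to $A\cup\{x\}$, so $W$ sees $A\cup\{x\}$ as well
  as $C\cup Z\cup M$. If $w$ is complete to $P_y$, then
  by~\eqref{eq:outside} the bag $W$ sees $V(G)\sm F$, contrary to~(1).
  So $w$ has a non-neighbor $v\in P_y$. Since $B\cup\{y\}$ is complete
  to $P_y$, it follows that $w\in P_x$, and $(w,v)$ is a gap of~$xy$.
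  But $W=[w]$ sees $y$, contrary to~(2). This proves~(3).

  \claim{4}{Every $E\in\mathcal E$ meets a left bag.}

  From each bag that meets $C\cup Z$ and is not left, choose one
  vertex of $C\cup Z$. Let $S$ be the set of chosen vertices. Then
  $|S|\leq h$, and so $(E,S)$ is a type. The set $A$ has $h+1$
  vertices of this type, so two of them lie in a common bag~$W$. Let
  $a$ be one of these two. Since $W$ is connected and $|W|\geq 2$, the
  vertex $a$ has a neighbor $w$ in~$W$. By construction,
  \[
    w\in E\cup S\cup M\subseteq C\cup Z\cup M.
  \]

  We check that $W$ is left. It meets $A$, so it remains to show that
  it sees each $z\in C\cup Z$. If $[z]$ is not left, then $[z]$
  contains a vertex of~$S$. This vertex is adjacent to $a$, and hence
  $W$ sees~$z$. If $[z]$ is left, then $[z]$ sees~$w$. This means that
  $[z]$ is equal or adjacent to $[w]=W$, and again $W$ sees~$z$.

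  So $W$ is left. By the choice of $S$ we have $w\notin S$, and by~(3)
  we have $w\notin M$. Therefore $w\in E\cap W$. This proves~(4).

  \medskip

  The construction and statements~(1) and~(2) are symmetric, so the
  arguments for~(3) and~(4) also show that every $E\in\mathcal E$
  meets a right bag. Let $Z_1$ be the set of vertices of $Z$ that lie
  in left bags, and let $Z_2=Z\sm Z_1$. Every $E\in\mathcal E$ meets
  $Z_1$ by~(4). It also meets $Z_2$, because a right bag is not left
  by~(3). Hence $(Z,\mathcal E)$ is 2-colorable.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
  Let $H$ be a connected graph with no dominating vertex. Then
  $H$-\textsc{Contractibility} is $\mathrm{NP}$-complete, even for
  connected input graphs in which every induced path has at most
  $9|V(H)|+8$ vertices.
\end{theorem}

\begin{proof}
  A partition into bags can be checked in polynomial time, so the
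  problem is in~NP. Given a hypergraph, we build the connected graph
  $G$ described above in polynomial time. By Lemma~\ref{l:paths} its
  induced paths are as required. By Lemmas~\ref{l:complete}
  and~\ref{l:sound}, it contracts to $H$ if and only if the hypergraph
  is 2-colorable. The result follows from Theorem~\ref{th:lovasz}.
\end{proof}

\section{Consequences and related problems}
\label{sec:consequences}

\subsection{Disconnected patterns}

Contraction acts on each component separately. So, if $H$ has
components $H_1,\ldots,H_r$, then a graph contracts to $H$ if and only
if it has exactly $r$ components $G_1,\ldots,G_r$, and there is a
permutation $\sigma$ of $\{1,\ldots,r\}$ such that $G_i$ contracts to
$H_{\sigma(i)}$ for every~$i$. The resulting reduction to connected
patterns is standard (see~\cite{BV}), and we include it for
completeness.

\begin{corollary}\label{c:disconnected}
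  If some component of a graph $H$ has no dominating vertex, then
  $H$-\textsc{Contractibility} is $\mathrm{NP}$-complete.
\end{corollary}

\begin{proof}
  Let $H_1,\ldots,H_r$ be the components of $H$, where $H_1$ has no
  dominating vertex. Given a connected graph $G_1$, let $G$ be the
  disjoint union of $G_1,H_2,\ldots,H_r$. By Theorem~\ref{th:main}, it
  is enough to show that $G$ contracts to $H$ if and only if $G_1$
  contracts to~$H_1$.

  The `if' part is clear. Suppose that $G$ contracts to $H$, and let
  $\sigma$ be a permutation as above. Then $G_1$ contracts to
  $H_{\sigma(1)}$, and $H_i$ contracts to $H_{\sigma(i)}$ for every
  $i\neq 1$. Composing these contractions along the cycle of $\sigma$
  that contains~1, we find that $G_1$ contracts to~$H_1$.
\end{proof}

\subsection{Regular patterns and patterns of small degree}

For the polynomial cases we rely on two known algorithms.

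\begin{theorem}[\cite{RS}]\label{th:RS}
  If $H$ is a complete graph, then $H$-\textsc{Contractibility} can be
  solved in polynomial time.
\end{theorem}

\begin{theorem}[\cite{LPW1,LPW2}]\label{th:LPW}
  If $H$ has at most five vertices and has a dominating vertex, then
  $H$-\textsc{Contractibility} can be solved in polynomial time.
\end{theorem}

\begin{corollary}\label{c:dichotomy}
  Let $H$ be a graph in which every component is regular or has
  maximum degree at most~4. If every component of $H$ has a dominating
  vertex, then $H$-\textsc{Contractibility} can be solved in
  polynomial time. Otherwise it is $\mathrm{NP}$-complete.
\end{corollary}

\begin{proof}
  The second statement follows from Corollary~\ref{c:disconnected}.
  For the first, note that a regular graph with a dominating vertex is
  complete, and that a graph of maximum degree at most~4 with a
  dominating vertex has at most five vertices. So Theorem~\ref{th:RS}
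  or Theorem~\ref{th:LPW} applies to each of the $r$ components
  of~$H$. It remains to check that the input graph has $r$ components
  and to try all $r!$ permutations~$\sigma$.
\end{proof}

More generally, a graph of maximum degree at most $d$ with a
dominating vertex has at most $d+1$ vertices. So, for each $d$,
Theorem~\ref{th:main} shows that all but finitely many connected
patterns of maximum degree at most $d$ are NP-complete.

\subsection{Patterns with a dominating vertex}

A graph $J$ is an \emph{induced minor} of $G$ if some induced subgraph
of $G$ contracts to~$J$. Let $G^+$ denote the graph obtained from $G$
by adding a dominating vertex. It is shown in~\cite{HKPST} that $J$ is
an induced minor of $G$ if and only if $G^+$ contracts to~$J^+$. Thus
$J^+$-\textsc{Contractibility} is at least as hard as testing for $J$
as an induced minor, and the latter problem is NP-complete for some
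fixed graphs~$J$~\cite{FKMP}. Both polynomial and NP-complete cases
therefore occur among the patterns with a dominating vertex. Finding
the boundary between them remains open.

\begin{thebibliography}{9}

\bibitem{chordal}
R.~Belmonte, P.A.~Golovach, P.~Heggernes, P.~van~'t~Hof,
M.~Kami\'nski, D.~Paulusma.
\newblock Detecting fixed patterns in chordal graphs in polynomial time.
\newblock {\em Algorithmica}, 69(3):501--521, 2014.

\bibitem{BV}
A.E.~Brouwer, H.J.~Veldman.
\newblock Contractibility and NP-completeness.
\newblock {\em Journal of Graph Theory}, 11(1):71--79, 1987.

\bibitem{FKMP}
M.R.~Fellows, J.~Kratochv\'{\i}l, M.~Middendorf, F.~Pfeiffer.
\newblock The complexity of induced minors and related problems.
\newblock {\em Algorithmica}, 13(3):266--282, 1995.

\bibitem{HKPST}
P.~van~'t~Hof, M.~Kami\'nski, D.~Paulusma, S.~Szeider, D.M.~Thilikos.
\newblock On graph contractions and induced minors.
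\newblock {\em Discrete Applied Mathematics}, 160(6):799--809, 2012.

\bibitem{KPT}
M.~Kami\'nski, D.~Paulusma, D.M.~Thilikos.
\newblock Contractions of planar graphs in polynomial time.
\newblock In {\em Algorithms -- ESA 2010}, volume 6346 of {\em Lecture
  Notes in Computer Science}, pages 122--133. Springer, 2010.

\bibitem{LPW1}
A.~Levin, D.~Paulusma, G.J.~Woeginger.
\newblock The computational complexity of graph contractions I:
  polynomially solvable and NP-complete cases.
\newblock {\em Networks}, 51(3):178--189, 2008.

\bibitem{LPW2}
A.~Levin, D.~Paulusma, G.J.~Woeginger.
\newblock The computational complexity of graph contractions II: two
  tough polynomially solvable cases.
\newblock {\em Networks}, 52(1):32--56, 2008.

\bibitem{Lovasz}
L.~Lov\'asz.
\newblock Coverings and colorings of hypergraphs.
\newblock In {\em Proceedings of the Fourth Southeastern Conference on
  Combinatorics, Graph Theory and Computing}, pages 3--12. Utilitas
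  Mathematica, 1973.

\bibitem{RS}
N.~Robertson, P.D.~Seymour.
\newblock Graph minors. XIII. The disjoint paths problem.
\newblock {\em Journal of Combinatorial Theory, Series B},
  63(1):65--110, 1995.

\end{thebibliography}

\end{document}
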